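\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\pf{\noindent{\it Proof:\ }}
\def\qed{\hfill$\square$\medskip}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\vp{\varphi}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\Rm}{R_{\mathfrak m}^+}

\begin{document}

\title{A short proof of the K\"ahler-Einstein criterion for standard cohomogeneity one manifolds with one singular orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M=G\times_H V$ be a standard cohomogeneity one manifold of a compact semisimple Lie group $G$, with singular orbit $G/H$. Alekseevsky and Zuddas determined which parametrized intervals in a $T$-Weyl chamber define K\"ahler-Einstein metrics on $M$, and which of these metrics extend to complete ones. We give a short and self-contained proof of their theorem. The Ricci form is read off from the differential of one product of Maurer-Cartan forms. The singular Einstein equation is then replaced by a regular first order equation, which gives existence, uniqueness, smoothness at the singular orbit and completeness.
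\end{abstract}

\tableofcontents

\section{Introduction and statement of the result}

Let $G$ be a compact connected semisimple Lie group and $S_0=G/H$ a flag manifold. A homogeneous vector bundle $M=G\times_H\bC^m\to S_0$ is called {\it admissible} if $H$ acts on $\bC^m$ as the full unitary group. The group $G$ acts on $M$ with cohomogeneity one. The zero section is the only singular orbit, and every other orbit is a circle bundle over the flag manifold $F=G\times_H\bC P^{m-1}$. An invariant K\"ahler structure of {\it standard type} is given by an interval $Z_0+f(t)Z^0$ in the $T$-Weyl chamber of $F$, where $t$ is the distance from $S_0$.

The main theorem of D.~Alekseevsky and F.~Zuddas \cite[Section 7]{AZ1} says that such an interval defines a K\"ahler-Einstein structure with Einstein constant $\lambda$, smooth along $S_0$, exactly when
$$Z^{Kos}=\lambda Z_0+\kappa mZ^0,\qquad \ddot f+\tfrac12A(f)\dot f^2+\lambda f=\kappa m,$$
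and $(f,\dot f,\ddot f)\to(0,0,\kappa)$ as $t\to0$. It also says that the metric has a complete non compact extension exactly when $\lambda\le0$, and that the interval then extends to a ray. The notation is explained in Section 2, and the full statement is Theorem \ref{main}.

Constructions of this kind go back to E.~Calabi \cite{C} and to N.~Koiso and Y.~Sakane \cite{KS}. For cohomogeneity one manifolds, the reduction to an algebraic condition and an ODE is due to F.~Podest\`a and A.~Spiro \cite{PS}, who apply O'Neill's formulas to two Riemannian submersions, and to A.~Dancer and M.~Wang \cite{DW}; see also \cite{S}. The proof in \cite{AZ1} constructs holomorphic coordinates on the regular part of $M$ and uses the known Ricci form of $F$. Smoothness along $S_0$ is obtained there from L.~Verdiani's criterion \cite{V} and the DeTurck-Kazdan regularity theorem \cite{DK}, and completeness from the asymptotics of an integral. Another route is the momentum construction of A.~Hwang and M.~Singer \cite{HS}, which applies to more general bundles. It also works in adapted holomorphic coordinates and takes the Ricci form of $F$ as an input. It recovers the metric by a Legendre transform, and treats the case $m>1$ through degenerate metrics on the blow-up of $S_0$.

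The aim of this note is to prove the whole theorem without these tools. We use the root description of flag manifolds, basic facts of K\"ahler geometry, the existence and uniqueness theorem for regular ODE, and the theorems of Hopf-Rinow and Myers. No result of \cite{AZ1} is assumed.

After the definitions in Section 2, the proof has three steps. In Section 3 we write down a complex volume form $\Omega$ of constant length and compute $d\Omega$ from the Maurer-Cartan equation. This one calculation gives the integrability of the complex structure, the Koszul vector $Z^{Kos}$ and the left side of the ODE. In Section 4 we rewrite the K\"ahler form and the complex structure so that their smoothness along $S_0$ is visible, for all $m$ at once. In Section 5 the substitution $f=\kappa r^2/2$ turns the singular initial value problem into a regular one, and a two-sided bound for its right side gives both completeness and the ray.

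The simplification lies in the combination of these steps, each of which has precedents. Reading the Ricci form from $d\Omega$ is a classical device. Forms of the same shape as our $\Omega$, over a K\"ahler-Einstein base, are used in \cite[Section 3]{GMSW} to prove integrability. Identity (\ref{dXi}) is a Maurer-Cartan version of Koszul's formula \cite{K}. The idea of proving smoothness by subtracting a smooth model is taken from \cite[Section 1]{ACGT}. The first integral in Lemma \ref{regular} is the one used in \cite{AZ1}, and the function $2\kappa x\,w(x)$ in it is, up to normalization, the momentum profile of \cite{KS,HS}.

\section{Preliminaries}

\subsection{Flag manifolds}

We refer to \cite{AP} and \cite[Chapter 8]{B} for the facts recalled here. Let $F=G/K$ be a flag manifold with an invariant complex structure $J^F$ and let $n=\dim_\bC F$. Write $\fr g=\fr k+\fr m$ for the decomposition orthogonal with respect to the Killing form $B$. Fix a Cartan subalgebra of $\fr k$ and put $\fr t=iZ(\fr k)$. The space $\fr m^{1,0}$ is the sum of the root spaces of a set $\Rm$ of $n$ roots, the {\it positive black roots}. All roots outside $\pm\Rm$ vanish on $\fr t$. The {\it $T$-Weyl chamber} of $J^F$ is
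$$C(J^F)=\{Z\in\fr t:\ \alpha(Z)>0\ \text{ for all }\alpha\in\Rm\}.$$
It contains the {\it Koszul vector} $Z^{Kos}$, which is $B$-dual to $\sum_{\alpha\in\Rm}\alpha$.

Choose root vectors with $B(E_\alpha,E_{-\alpha})=1$ and $\bar E_\alpha=-E_{-\alpha}$. Let $\xi_\alpha$ be the coefficient of $E_\alpha$ in the left invariant Maurer-Cartan form of $G$. A vector $Z\in\fr t$ defines the real left invariant 1-form $\theta_Z=iB(Z,\cdot)$ on $G$. The formula $d\theta_Z(X,Y)=-iB([Z,X],Y)$ gives
\begin{equation}\label{omegaZ}
\omega_Z:=d\theta_Z=i\sum_{\alpha\in\Rm}\alpha(Z)\,\xi_\alpha\wedge\bar\xi_\alpha .
\end{equation}
This form descends to $F$, and it is a K\"ahler form if $Z\in C(J^F)$. Since $\fr g$ is semisimple, $\omega_Z=0$ only for $Z=0$. We omit pull-backs from the notation.

\subsection{Admissible bundles and parametrized intervals}

Let $(S_0=G/H,J^S)$ be a flag manifold and $\vp:H\to U(V)$ a surjective homomorphism, where $V=\bC^m$. Put $M=G\times_HV$ and let $t:M\to[0,\infty)$ be the fibre norm. Fix a unit vector $e_0\in V$, and let $L\subset K\subset H$ be the stabilizers of $e_0$ and of $\bC e_0$. Then
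$$M\setminus S_0=\bR^+\times G/L,\qquad F:=G\times_HPV=G/K .$$
We have $B$-orthogonal decompositions $\fr g=\fr h+\fr p$, $\fr h=\fr k+\fr q$ and $\fr m=\fr p+\fr q$. The complex structure $J^F$ of the flag manifold $F$ equals $J^S$ on $\fr p$ and the complex structure of $PV$ on $\fr q$.

The {\it fundamental vector} $Z^0\in\fr t$ is a unit vector orthogonal to $\fr l$. The form $\theta^0:=\theta_{Z^0}$ descends to $G/L$, and there is a real constant $\kappa\ne0$ such that
\begin{equation}\label{kappa}
\vp(X)e_0=i\kappa\,\theta^0(X)\,e_0,\qquad X\in\fr k .
\end{equation}
We fix the sign of $Z^0$ by requiring $\kappa>0$. Thus $\kappa$ is the angular speed with which $Z^0_F=iZ^0$ rotates the line $\bC e_0$, as in \cite{AZ1,AZ2}.

Let $\epsilon_0=-\kappa B(Z^0,\cdot),\epsilon_1,\dots,\epsilon_{m-1}$ be the weights of $V$, which all have the same length. The roots of $\fr q^{1,0}$ are the $m-1$ differences $\epsilon_j-\epsilon_0$. They are positive on $Z^0$, because $\kappa(\epsilon_j-\epsilon_0)(Z^0)=\frac12|\epsilon_j-\epsilon_0|^2$. So our sign of $Z^0$ is the one chosen in \cite{AZ1}. Replacing $V$ by $\bar V$ gives the second extension of $J^S$ to $F$ considered there or, if $m=1$, the opposite direction of $Z^0$.

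\begin{definition}
Let $Z_0\in C(J^S)$ and $0<d\le\infty$. A {\it parametrized interval} is a curve $Z_t=Z_0+f(t)Z^0\in C(J^F)$, $0<t<d$, where $f$ is smooth, $\dot f>0$ and $\lim_{t\to0}f(t)=0$.
\end{definition}

Put $M_d=\{t<d\}\subset M$; this tube is $G$-diffeomorphic to $M$. A parametrized interval defines an invariant almost Hermitian structure $(\omega,J)$ on $M_{reg}=M_d\setminus S_0$. After pull-back to $(0,d)\times G$, its $(1,0)$-forms are spanned by
$$\xi_0:=dt+i\dot f\theta^0\qquad\text{and}\qquad\xi_\alpha,\quad\alpha\in\Rm,$$
and its fundamental form is the closed form
\begin{equation}\label{omega}
\omega=d(\theta_{Z_0}+f\theta^0)=\tfrac i2\,\xi_0\wedge\bar\xi_0+i\sum_{\alpha\in\Rm}\alpha(Z_t)\,\xi_\alpha\wedge\bar\xi_\alpha .
\end{equation}
The metric is $g=\omega(\cdot,J\cdot)=dt^2+(\dot f\theta^0)^2+\omega_{Z_t}(\cdot,J^F\cdot)$. These are the standard structures of \cite{PS,AZ1}. We say that the interval {\it defines a K\"ahler-Einstein structure} if $(\omega,J)$ extends to a smooth K\"ahler-Einstein structure on $M_d$.

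Finally, put
$$P(x)=\prod_{\alpha\in\Rm}\alpha(Z_0+xZ^0),\qquad A(x)=\frac{P'(x)}{P(x)}=\sum_{\alpha\in\Rm}\frac{\alpha(Z^0)}{\alpha(Z_0)+x\,\alpha(Z^0)} .$$
The $m-1$ roots of $\fr q^{1,0}$ vanish on $Z_0$, and the other roots in $\Rm$ are positive on $Z_0$. Hence
\begin{equation}\label{PQ}
P(x)=x^{m-1}Q(x),\qquad\text{where $Q$ is a polynomial with }Q(0)>0 .
\end{equation}

\section{The Ricci form and the Einstein equation on $M_{reg}$}

We include the proof of the following well known fact.

\begin{lemma}\label{volume}
Let $(\omega,J)$ be an almost Hermitian structure with $d\omega=0$ on a manifold of dimension $2N$. Let $\Omega$ be an $(N,0)$-form of constant non zero length such that $d\Omega=ia\wedge\Omega$ for a real 1-form $a$. Then the structure is K\"ahler and its Ricci form is $\rho=da$.
\end{lemma}

\pf If $\xi$ is a $(1,0)$-form, differentiating $\xi\wedge\Omega=0$ gives $d\xi\wedge\Omega=0$. So $d\xi$ has no $(0,2)$-part, and $J$ is integrable. Write locally $\Omega=e^\psi dz^1\wedge\dots\wedge dz^N$. Then $ia^{0,1}=\bar\partial\psi$, so $a=-i\bar\partial\psi+i\partial\bar\psi$ and $da=-i\partial\bar\partial(\psi+\bar\psi)$. Since $|\Omega|$ is constant, $e^{\psi+\bar\psi}$ is a constant multiple of $\det(g_{j\bar k})$. Hence $da=\rho$. \qed

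\begin{proposition}\label{ricci}
The structure $(\omega,J)$ on $M_{reg}$ is K\"ahler, with Ricci form
$$\rho=d(\theta_{Z^{Kos}}-u\,\theta^0),\qquad\text{where}\quad u=\ddot f+\tfrac12A(f)\dot f^2 .$$
It satisfies $\rho=\lambda\omega$ if and only if
\begin{equation}\label{einstein}
Z^{Kos}-\lambda Z_0=(u+\lambda f)\,Z^0\qquad\text{for all }t\in(0,d).
\end{equation}
\end{proposition}

\pf On $(0,d)\times G$ consider the forms
$$\Xi=\bigwedge_{\alpha\in\Rm}\xi_\alpha,\qquad\Omega=\sqrt{P(f)}\;\xi_0\wedge\Xi .$$
Regard each root as a left invariant 1-form which vanishes on the root spaces. The Maurer-Cartan equation reads
$$d\xi_\alpha=-\alpha\wedge\xi_\alpha+\sum_{\beta+\gamma=\alpha}c_{\beta\gamma}\,\xi_\beta\wedge\xi_\gamma ,$$
where $\beta,\gamma$ are roots and $c_{\beta\gamma}$ are constants. If $\beta+\gamma=\alpha\in\Rm$, then one of $\beta,\gamma$ is positive on $C(J^F)$, so it belongs to $\Rm\setminus\{\alpha\}$. The term $\xi_\beta\wedge\xi_\gamma$ is therefore killed by the other factors of $\Xi$, and
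\begin{equation}\label{dXi}
d\Xi=-\sum_{\alpha\in\Rm}\alpha\wedge\Xi=i\theta_{Z^{Kos}}\wedge\Xi .
\end{equation}
Next, $\frac d{dt}\big(\dot f\sqrt{P(f)}\big)=u\sqrt{P(f)}$, and $d\theta^0\wedge\Xi=0$ by (\ref{omegaZ}). Thus
$$d\big(\sqrt{P(f)}\,\xi_0\big)\wedge\Xi=iu\sqrt{P(f)}\;dt\wedge\theta^0\wedge\Xi=-iu\,\theta^0\wedge\Omega .$$
Together with (\ref{dXi}), this gives
$$d\Omega=i(\theta_{Z^{Kos}}-u\,\theta^0)\wedge\Omega .$$
Pull this identity back by a local section of $(0,d)\times G\to M_{reg}$. By (\ref{omega}), the forms $\xi_0/\sqrt2$ and $\sqrt{\alpha(Z_t)}\,\xi_\alpha$ become a unitary coframe. So $\Omega$ becomes an $(n+1,0)$-form of constant length, and Lemma \ref{volume} proves the first claim.

It follows that $\rho-\lambda\omega=d(\theta_{W_t})$, where $W_t=Z^{Kos}-uZ^0-\lambda Z_t$. The restriction of this form to $\{t\}\times G$ is $\omega_{W_t}$. Hence the form vanishes if and only if $W_t=0$ for all $t$, which is (\ref{einstein}). \qed

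\section{Extension to the singular orbit}

\begin{proposition}\label{extension}
Let $Z_0+f(t)Z^0$ be a parametrized interval.
\begin{enumerate}
\item[i)] If $g$ extends smoothly to $M_d$, then $\dot f(t)/t\to\kappa$ as $t\to0$.
\item[ii)] If $f(t)=t^2h(t^2)$ for small $t$, where $h$ is smooth near $0$ and $h(0)=\kappa/2$, then $(\omega,J)$ extends to a smooth K\"ahler structure on $M_d$.
\end{enumerate}
\end{proposition}

\pf The decomposition $\fr g=\fr h+\fr p$ defines an invariant unitary connection on the vector bundle $M$. The following invariant tensors are smooth on all of $M$:
\begin{itemize}
\item the vertical vector fields $v=t\partial_t$ and $iv$;
\item the 1-forms $t\,dt=\frac12d(t^2)$ and $\eta$, where $\eta(Y)$ is the Euclidean product of $iv$ with the vertical part of $Y$;
\item the almost complex structure $I$ which equals $J^S$ on horizontal vectors and $i$ on vertical vectors.
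\end{itemize}
The tangent space at $te_0$, $t>0$, is $(\fr p+e_0^\perp)+\bC e_0$. The first summand is the image of $\fr m=\fr p+\fr q$. On it $dt$, $\theta^0$ and $\eta$ vanish, and $J=I$ by the definition of $J^F$. The second summand is spanned by $v$ and $iv$. We have $\eta(iv)=t^2$, and $\theta^0(iv)=1/\kappa$ by (\ref{kappa}). Putting $b=\dot f/(\kappa t)$, we get
\begin{equation}\label{radial}
\eta=\kappa t^2\theta^0,\qquad Jv=b^{-1}\,iv,\qquad J(iv)=-b\,v .
\end{equation}

i) In polar coordinates $(t,\vartheta)$ on $\bC e_0$, the metric is $dt^2+b^2t^2d\vartheta^2$. It can be smooth at the origin only if $b\to1$.

ii) By (\ref{omega}) and (\ref{radial}), for small $t>0$ we have
$$\omega=\omega_{Z_0}+\frac1\kappa\,d\big(h(t^2)\,\eta\big),\qquad J=I+\frac{b^{-1}-1}{t^2}\;t\,dt\otimes iv+\frac{1-b}{t^2}\;\eta\otimes v .$$
Here $\omega_{Z_0}$ is the pull-back of a K\"ahler form of $S_0$, and $b$ is a smooth function of $t^2$ with value $1$ at $0$. So both expressions are smooth across $S_0$. At the points of $S_0$ they give $J=I$ and $\omega=\omega_{Z_0}+\frac12d\eta$. In a local unitary trivialization $\eta=\sum(x_jdy_j-y_jdx_j)+O(t^2)$. Hence along $S_0$ the tensor $\omega(\cdot,J\cdot)$ is the sum of the K\"ahler metric of $S_0$ and the Euclidean metric of the fibre, so it is positive definite. The extended structure is K\"ahler by Proposition \ref{ricci} and continuity. \qed

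\section{K\"ahler-Einstein metrics and their completeness}

By a {\it complete extension} of a K\"ahler-Einstein metric on $M_d$ we mean a connected, non compact, complete K\"ahler-Einstein manifold which contains $M_d$ isometrically as an open subset. As in \cite{AZ1}, closing up the manifold by a second singular orbit does not count as an extension.

\begin{theorem}[\cite{AZ1}]\label{main}
Let $M=G\times_HV$ be an admissible bundle of rank $m$. A parametrized interval $Z_0+f(t)Z^0$ defines a K\"ahler-Einstein structure with Einstein constant $\lambda$ if and only if
\begin{equation}\label{alg}
Z^{Kos}=\lambda Z_0+\kappa mZ^0
\end{equation}
and $f$ is the solution of the problem
\begin{gather}
\ddot f+\tfrac12A(f)\dot f^2+\lambda f=\kappa m,\label{ode}\\
\lim_{t\to0}f(t)=\lim_{t\to0}\dot f(t)=0,\qquad\lim_{t\to0}\ddot f(t)=\kappa .\label{init}
\end{gather}
Such a parametrization $f$ exists for small $d$ and is unique. The metric has a complete extension if and only if $\lambda\le0$. In this case the interval extends to the ray $Z_0+\bR^+Z^0\subset C(J^F)$, which defines a complete K\"ahler-Einstein metric on $M$.
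\end{theorem}

We first remove the singularity of equation (\ref{ode}). Consider the rational function
\begin{equation}\label{w}
w(x)=\int_0^1\Big(m-\frac{\lambda sx}\kappa\Big)\frac{P(sx)}{P(x)}\,ds .
\end{equation}
By (\ref{PQ}) it is regular at $0$, and $w(0)=\int_0^1ms^{m-1}ds=1$.

\begin{lemma}\label{regular}
A parametrization $f=\kappa r^2/2$, $r>0$, satisfies (\ref{ode}) and (\ref{init}) if and only if
\begin{equation}\label{r}
\dot r=\sqrt{w(\kappa r^2/2)},\qquad r(0)=0 .
\end{equation}
Such a parametrization exists for small $d$ and is unique. Near $0$ it has the form $f=t^2h(t^2)$, with $h$ analytic and $h(0)=\kappa/2$.
\end{lemma}

\pf Since $\kappa x\,w(x)P(x)=\int_0^x(\kappa m-\lambda y)P(y)\,dy$, we have
$$\frac d{dt}\Big[P(f)\big(\dot f^2-2\kappa f\,w(f)\big)\Big]=2P(f)\dot f\,\Big(\ddot f+\tfrac12A(f)\dot f^2+\lambda f-\kappa m\Big).$$
If (\ref{ode}) and (\ref{init}) hold, the expression in square brackets is constant and tends to $0$, so it vanishes. As $\dot f^2=2\kappa f\dot r^2$, this is (\ref{r}). Conversely, (\ref{r}) makes this expression vanish, and (\ref{ode}) follows because $P(f)\dot f>0$.

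The right side of (\ref{r}) is an even function of $r$. It equals $1$ at $0$ and is analytic wherever it is finite and positive. So (\ref{r}) has a unique solution with $\dot r>0$, and near $0$ this solution is analytic and odd, $r=t+O(t^3)$. Hence $f$ has the stated form, which implies (\ref{init}). Finally, $Z_0+xZ^0\in C(J^F)$ for small $x>0$, so $f$ is a parametrization for small $d$. \qed

\noindent{\it Proof of Theorem \ref{main}:} Suppose that the interval defines a K\"ahler-Einstein structure. By (\ref{einstein}), $u+\lambda f$ is a constant $c$, and $Z^{Kos}=\lambda Z_0+cZ^0$. By Proposition \ref{extension}\,i), $\dot f\sim\kappa t$ as $t\to0$, and so $f\sim\kappa t^2/2$. Since $xA(x)\to m-1$ by (\ref{PQ}), we get $\frac12A(f)\dot f^2\to\kappa(m-1)$. Thus $\ddot f$ has the limit $c-\kappa(m-1)$. By l'H\^opital's rule this limit equals $\lim\dot f/t=\kappa$. Hence $c=\kappa m$, and (\ref{alg})--(\ref{init}) hold.

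Conversely, assume (\ref{alg})--(\ref{init}). By Lemma \ref{regular} and Proposition \ref{extension}\,ii), the K\"ahler structure extends smoothly to $M_d$. The equation $\rho=\lambda\omega$ holds on $M_{reg}$ by Proposition \ref{ricci}, and on $M_d$ by continuity.

If $\lambda>0$, there is no complete extension, since it would be compact by Myers' theorem. Let $\lambda\le0$. For $\alpha\in\Rm$ we have $\alpha(Z_0)\ge0$, and (\ref{alg}) gives
$$\kappa m\,\alpha(Z^0)=\alpha(Z^{Kos})+|\lambda|\,\alpha(Z_0)>0 .$$
So the ray $Z_0+\bR^+Z^0$ lies in $C(J^F)$. Moreover, for $x>0$ and $0\le s\le1$, each of the $n$ factors of $P(sx)/P(x)$ lies between $s$ and $1$. By (\ref{w}),
$$\frac m{n+1}\ \le\ w(\kappa r^2/2)\ \le\ m+|\lambda|\,r^2\qquad\text{for all }r\in\bR .$$
By the upper bound, the right side of (\ref{r}) grows at most linearly, so the solution exists for all $t\ge0$. By the lower bound, it tends to infinity. Thus $f$ extends to a parametrization of the whole ray, with $d=\infty$. By the first part of the theorem, it defines a K\"ahler-Einstein metric on $M$ which extends the given one. The function $t$ is proper on $M$ and is the distance from $S_0$. Hence closed bounded sets are compact, and the metric is complete. \qed

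\begin{remark}\rm
The proof applies without change to $G=H=SU_m$ acting on $\bC^m$, $m>1$, which gives a check of the normalizations. Here $Z_0=0$ and $P(sx)/P(x)=s^{m-1}$, so (\ref{r}) becomes
$$\dot r^2=1-\frac{\lambda\,r^2}{2(m+1)} .$$
For $\lambda=0$, $m+1$ and $-(m+1)$ we get $f=\kappa t^2/2$, $\kappa\sin^2(t/\sqrt2)$ and $\kappa\sinh^2(t/\sqrt2)$. These are the flat, Fubini-Study and complex hyperbolic metrics. The second function is the one computed in coordinates in \cite[Section 5.3]{AZ1}.
\end{remark}

\end{document}
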